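\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\WU}{\mathrm{WU}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title{Higher Iwasawa Classes and the Independence of Secondary Classes of Transversely Holomorphic Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B\Gamma_n^{\C}$ be the classifying space of transversely holomorphic foliations of complex codimension $n$. A classical question asks whether the characteristic map $H^*(\WU_n)\to H^*(B\Gamma_n^{\C};\C)$ is injective. We twist flat projective bundles by the Iwasawa projection and compute the secondary classes of the resulting foliations explicitly. It follows that the characteristic map is injective in all degrees up to $(20n+15)/7$. This settles the question in degree $2n+d$, for every $d$, once $n$ is large. We also show that asymptotically almost all classes of degree at most $(4-\varepsilon)n$ are independent. Injectivity in all degrees remains open.
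\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a manifold with a transversely holomorphic foliation of complex codimension $n\geq1$, and let $\nu$ be its normal bundle. Put $S=\C[c_1,\dots,c_n]$, with $c_i$ of weight $i$, and write $S_w$ for the part of weight $w$. Choose a Bott connection $\nabla$ on $\nu$, and let $\nabla^\dagger$ be its adjoint for a Hermitian metric. If $P\in S_w$ and $w>n$, the Chern--Weil forms $P(\nabla)$ and $P(\nabla^\dagger)$ both vanish. The transgression form therefore defines a class
\[
\Delta(P)=\big[TP(\nabla^\dagger,\nabla)\big]\in H^{2w-1}(M;\C).
\]
These classes and the Chern classes make up, in degrees at most $4n+1$, the image of the characteristic map of Bott and Haefliger \cite{Bott,BH},
\[
\chi\colon H^*(\WU_n)\longrightarrow H^*(B\Gamma_n^{\C};\C).
\]

This article is about the classical question whether $\chi$ is injective; see \cite{Asuke3}. In degrees at most $2n$ the answer is yes, by the independence of Chern numbers. In degree $2n+1$ it is yes by the work of Bott \cite{Bott} and Baum--Bott \cite{BB}, who deformed linear vector fields. All classes $\Delta(P)$ of higher degree are \emph{rigid}, that is, constant under deformations, so that method does not reach them. Asuke \cite{Asuke1,Asuke2,Asuke3} proved that the Godbillon--Vey class is non-zero and found a family of independent rigid classes, related to Baker's family \cite{Baker} in the real case. Hurder \cite{Hurder1} found independent rigid classes in the variant of the problem where $\nu$ is trivialized. For the real case see \cite{Hurder2,Hurder3}. We know of no earlier result that treats, for all $n$, a whole group $H^j(\WU_n)$ of rigid classes.

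Codimension one shows what is needed. Let $Y$ be the flat $\PP^1$-bundle over a closed oriented hyperbolic $3$-manifold. The function $H(g)=\log\|ge_1\|$ on $SL(2,\C)$ gives a $1$-form $\beta$ on $Y$, and the rigid class $\Delta(c_1^3)$ is a non-zero multiple of
\begin{equation}\label{eq:example}
[\beta\wedge d\beta\wedge d\beta].
\end{equation}
Its integral along the fibres is proportional to the hyperbolic volume class. In higher codimension there are too many rigid classes to be separated by the few homogeneous examples of this kind. We need examples with many discrete parameters.

We twist them by a cocycle that is also used by Song and Tang \cite{ST}. The Iwasawa projection $H$ of a reductive group is not a group cocycle, but it becomes a cocycle once a variable in the maximal compact subgroup $K$ is added. Song and Tang integrate alternating products of $H$ over $K$ to obtain cyclic cocycles of higher degree. They evaluate these by differentiating a parabolically induced representation in its continuous parameter, each derivative producing one factor of $H$. We induce a space instead of a representation. The space is a weighted projective space, with weights $a$, on which the parabolic subgroup acts with exponents determined by a parameter $b$. The secondary classes of the resulting foliation are polynomial in $(a,b)$, and they all reduce to a single product of derivatives of $H$ that generalizes \eqref{eq:example}. Below we regard $P\in S$ as a symmetric polynomial in $n$ variables.

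\medskip
\noindent{\bf Theorem I.} {\em (Theorem \ref{thm:formula}) Let $1\le k\le n+1$, $r=n+1-k$, and $\xi_j=1-e^{2\pi \sqrt{-1}j/k}$. Let $a_0,\dots,a_r$ be positive integers and $b_0,\dots,b_r$ distinct integers. There are a manifold $X_{a,b}$ with a transversely holomorphic foliation of codimension $n$, and a non-zero cohomology class $\Psi$ on it, such that for all $P\in S_{n+k}$,
\[
\Delta(P)=\Bigg(\sum_{i=0}^r\frac{P\big(\xi_1,\dots,\xi_{k-1},(a_j(b_j-b_i))_{j\ne i}\big)}{\prod_{j\ne i}(b_j-b_i)}\Bigg)\,\Psi .
\]}

Together with a second, simpler family of foliations, this formula separates most of the monomial symmetric polynomials $m_\lambda$. We write partitions with exactly $n$ entries, allowing zeros. A partition of $n+k$ is called \emph{good} if it has
\begin{itemize}
\item[(a)] $k-1$ entries that differ pairwise by at most $1$ and have sum at most $2k-1$, or
\item[(b)] $k$ entries that differ pairwise by at most $1$ and are all at least $2$.
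\end{itemize}

\noindent{\bf Theorem II.} {\em (Theorem \ref{thm:good}) Let $1\le k\le n+1$. The classes $\Delta(m_\lambda)$, where $\lambda$ runs over the good partitions of $n+k$, are linearly independent in $H^{2n+2k-1}(B\Gamma_n^{\C};\C)$.}

\medskip
Counting good partitions gives our main result.

\medskip
\noindent{\bf Theorem III.} {\em (Theorem \ref{thm:main})
\begin{itemize}
\item For every $n\ge1$, the map $\chi$ is injective in all degrees $j\le(20n+15)/7$.
\item For every $\varepsilon>0$, the ratio $\dim(\ker\chi\cap H^j(\WU_n))/\dim H^j(\WU_n)$ tends to $0$ as $n\to\infty$, uniformly over odd $j$ with $2n<j\le(4-\varepsilon)n$.
\end{itemize}}

Thus $\chi$ is injective in degree $2n+d$ whenever $n\ge(7d-15)/6$. In particular the first rigid degree, $2n+3$, is settled in every codimension.

Several ingredients have earlier sources. Varying the weights of a diagonal action goes back to Bott \cite{Bott} and Heitsch \cite{Heitsch}. The link between secondary classes of flat bundles of complex manifolds and equivariant Chern numbers is due to Futaki and Morita \cite{FM}. Goncharov \cite{Goncharov} expressed the Borel class as an integral over projective space of a product of logarithms of Hermitian forms and their differentials. Our leading term argument resembles the treatment of wheel conditions in \cite{FJMM}.

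We do not prove that $\chi$ is injective in all degrees. Two questions lie just beyond our method.
\begin{itemize}
\item Are $\Delta(c_1^5)$, $\Delta(c_1^3c_2)$ and $\Delta(c_1c_2^2)$ independent in codimension $2$? Our examples detect only one dimension of this space.
\item From degree $4n+2$ on, $H^*(\WU_n)$ contains classes that are not of the form $\Delta(P)$. Which of them survive in $B\Gamma_n^{\C}$?
\end{itemize}

Section \ref{sec:prelim} collects the formal properties of secondary classes. Section \ref{sec:iwasawa} introduces the higher Iwasawa class and shows that it is non-zero. In Section \ref{sec:induced} we construct the foliations and prove Theorem I. Theorems II and III are proved in Section \ref{sec:independence}. The appendix computes $H^*(\WU_n)$ in the range we need.

\section{Preliminary}\label{sec:prelim}

\subsection{Foliated bundles}

Let $M$ carry a transversely holomorphic foliation of codimension $n\geq 0$, with local transverse coordinates $z_1,\dots,z_n$. A complex vector bundle is \emph{foliated} if it comes with local frames whose transition matrices are holomorphic functions of $z_1,\dots,z_n$. Foliated sections and subbundles are defined in the same way. The normal bundle is foliated, and so is every flat bundle.

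A connection is \emph{adapted} if its matrices in foliated frames are combinations of $dz_1,\dots,dz_n$ with smooth coefficients. Such connections exist by a partition of unity; on $\nu$ they are the Bott connections. The curvature of an adapted connection lies in the ideal generated by the $dz_i$. Hence every product of Chern forms of adapted connections of total weight greater than $n$ vanishes. The Chern forms of the adjoint connection $\nabla^\dagger$ are the complex conjugates of those of $\nabla$, so the same holds for $\nabla^\dagger$.

\subsection{Secondary classes}

Let $E_1,\dots,E_s$ be foliated bundles with adapted connections and Hermitian metrics, and let $P$ be a polynomial in their Chern classes. We write $TP=TP(\nabla^\dagger,\nabla)$ for the integral over $[0,1]$ of the Chern--Weil form of the affine path from $\nabla^\dagger$ to $\nabla$, taken in all the bundles at once. Then $dTP=P(\nabla)-P(\nabla^\dagger)$.

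\begin{definition}
If $P$ is homogeneous of weight $w>n$, we put $\Delta(P)=[TP]\in H^{2w-1}(M;\C)$.
\end{definition}

Sums and tensor products may be given the induced connections and metrics. Their Chern classes can therefore be expanded inside $\Delta$ by the usual formulas.

\begin{lemma}\label{lem:formal}
The following properties hold, where every argument of $\Delta$ has weight greater than $n$.
\begin{enumerate}
\item The class $\Delta(P)$ does not depend on the adapted connections or on the metrics.
\item For all $P$ and $Q$, we have $T(PQ)=TP\wedge Q(\nabla)+P(\nabla^\dagger)\wedge TQ$ up to an exact form. In particular, if $P$ has real coefficients and $P(\nabla)=0$, then $\Delta(PQ)=[TP]\cup[Q(\nabla)]$.
\item If $E'\subset E_1$ is a foliated subbundle, then $\Delta(P)$ does not change when $E_1$ is replaced by $E'\oplus E_1/E'$.
\item If $E_1$ has rank $m$ and a nowhere vanishing foliated section, then $\Delta(c_m(E_1)Q)=0$.
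\end{enumerate}
\end{lemma}

\begin{proof}
For (1), interpolate between two choices on $M\times\R$, with the pulled-back foliation, and restrict the resulting class to the two ends.

For (2), evaluate $P$ at time $s$ and $Q$ at time $s'$ along the path. This gives a closed form on $M\times\{0\le s\le s'\le1\}$. By Stokes' formula, its integrals along the three sides of the triangle satisfy the stated relation.

For (3), choose an adapted connection $\nabla$ preserving $E'$, and split $E_1$ orthogonally. Then $\nabla=\nabla_0+B$, where $\nabla_0$ is block diagonal and adapted to $E'\oplus E_1/E'$, and $B$ is strictly upper triangular. Also $\nabla^\dagger-\nabla_0^\dagger$ is strictly lower triangular. Invariant polynomials of block triangular matrices depend only on the diagonal blocks, so $TP(\nabla_0,\nabla)=0=TP(\nabla^\dagger,\nabla_0^\dagger)$. Since transgression forms are additive up to exact forms, (3) follows.

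For (4), use (3) to split off a trivial line bundle, with trivial connection and metric. Then $c_m$ vanishes identically along the path.
\end{proof}

\subsection{The characteristic map}

Let $I=\bigoplus_{w>n}S_w$. The differential graded algebra $\WU_n$ is
\[
\WU_n=\Lambda(\tilde u_1,\dots,\tilde u_n)\otimes S/I\otimes S/I,\qquad d\tilde u_i=v_i-\bar v_i .
\]
Here $v_i$ and $\bar v_i$ denote $c_i$ in the two copies of $S/I$. They have degree $2i$, and $\tilde u_i$ has degree $2i-1$. Sending $v_i,\bar v_i,\tilde u_i$ to $c_i(\nabla),c_i(\nabla^\dagger),Tc_i$ for the normal bundle gives a map $H^*(\WU_n)\to H^*(M;\C)$. It is the composition of $\chi$ with pull-back along the classifying map $M\to B\Gamma_n^{\C}$; see \cite{BH,Asuke1}. So a class is non-zero on $B\Gamma_n^\C$ as soon as it is non-zero on one foliated manifold.

\begin{proposition}\label{prop:WU}
In degrees at most $4n+1$, the only non-zero groups $H^j(\WU_n)$ are
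\[
H^{2w}(\WU_n)=S_w\quad(0\le w\le n),\qquad H^{2w-1}(\WU_n)=S_w\quad(n<w\le 2n+1).
\]
On these groups the characteristic map is $P\mapsto[P(\nabla)]$ and $P\mapsto\Delta(P)$, respectively.
\end{proposition}

This standard fact is proved in Appendix \ref{app:WU}.

\section{The higher Iwasawa class}\label{sec:iwasawa}

\subsection{The Iwasawa projection}

Fix $k\ge1$, and let $G=GL(k,\C)$ and $K=U(k)$. Write $g\in G$ as $g=\kappa(g)q$, where $\kappa(g)\in K$ and $q$ lies in the parabolic subgroup fixing the line $\C e_1$. The component of the Iwasawa projection that we need is
\[
H(g)=\log|q_{11}|=\log\|ge_1\| .
\]
It satisfies the twisted cocycle identity of \cite[Lemma 3.1]{ST},
\begin{equation}\label{eq:cocycle}
H(g_1g_0)=H\big(g_1\kappa(g_0)\big)+H(g_0).
\end{equation}

By \cite{Borel}, $SL(k,\C)$ has a torsion-free cocompact lattice. Its product with the group of scalars $2^{\Z}$ is a torsion-free cocompact lattice $\Gamma\subset G$. Put
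\[
B=\Gamma\backslash G/K,\qquad E=\Gamma\backslash(G/K\times\C^k),\qquad Y=\PP(E).
\]
The bundle $E$ is flat, and we give it the metric $\|g^{-1}v\|$ over the point $gK$. The flat structure defines a transversely holomorphic foliation of codimension $k-1$ on $Y$. The dual $L$ of the tautological line bundle is foliated. We write $x=c_1(L)$.

\begin{definition}
The \emph{higher Iwasawa class} is $\Phi_k=\Delta(x^{2k-1})\in H^{4k-3}(Y;\C)$.
\end{definition}

To see the role of $H$, let $\nabla$ be an adapted connection on $L$ and put $\beta=\nabla-\nabla^\dagger$. On the leaf through the line $\C\,\kappa e_1$, with $\kappa\in K$, the $1$-form $\beta$ is the differential of $gK\mapsto 2H(g^{-1}\kappa)$. Put $\omega=x(\nabla)$. Then $\omega^k=\bar\omega^k=0$ and $\omega-\bar\omega=\frac{\sqrt{-1}}{2\pi}d\beta$. It follows that
\[
T(x^{2k-1})=\tfrac{\sqrt{-1}}{2\pi}\,\beta\wedge\omega^{k-1}\wedge\bar\omega^{k-1}=C_k\,\beta\wedge(d\beta)^{2k-2},\qquad C_k\neq0 .
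\]

\subsection{Non-vanishing}

The flat connection on $E$ is adapted, also after pull-back to any foliated manifold, and its Chern forms vanish. So $[Tc_i(E)]$ is a class on $B$. By Lemma \ref{lem:formal}(2),
\begin{equation}\label{eq:flat}
\Delta\big(c_i(E)Q\big)=[Tc_i(E)]\cup[Q(\nabla)] .
\end{equation}
In particular, this class is zero if the weight of $Q$ exceeds the codimension, or if $Q$ is divisible by some $c_j(E)$.

The next result is essentially known: see \cite{Asuke1} for the Godbillon--Vey class of $Y$, and \cite{Goncharov} for the corresponding group cocycle. We include a short proof.

\begin{proposition}\label{prop:nonzero}
The class $[Tc_k(E)]\in H^{2k-1}(B;\C)$ is non-zero, and $\Phi_k=-[Tc_k(E)]\cup x^{k-1}\ne0$.
\end{proposition}

\begin{proof}
Write the flat connection of $E$ as $\nabla^u+\pi$, with $\nabla^u$ unitary and $\pi$ Hermitian. Its adjoint $\nabla^u-\pi$ is flat too, so $\nabla^u+s\pi$ has curvature $(s^2-1)\pi^2$. Modulo decomposable polynomials, $c_k$ is a non-zero multiple of the $k$-th power sum, and decomposable polynomials contribute nothing by \eqref{eq:flat}. Hence $[Tc_k(E)]$ is a non-zero multiple of $[\tr\pi^{2k-1}]$.

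The form $\tr\pi^{2k-1}$ comes from an invariant form on the symmetric space $G/K$. It is non-zero, because $\pi$ identifies the tangent space with the Hermitian matrices, and the same alternating trace represents the primitive generator of $H^{2k-1}(U(k);\C)$. It is therefore a non-zero harmonic form on the closed manifold $B$, which proves the first assertion.

On $Y$, the bundle $E\otimes L$ has a tautological nowhere vanishing foliated section. Its top Chern class is
\begin{equation}\label{eq:rho1}
\rho_1=x^k+c_1(E)x^{k-1}+\dots+c_k(E).
\end{equation}
By Lemma \ref{lem:formal}(4), $\Delta(\rho_1x^{k-1})=0$. By \eqref{eq:flat}, the terms containing $c_i(E)$ with $0<i<k$ vanish, since $2k-1-i>k-1$. What remains is the stated formula for $\Phi_k$. This class is non-zero by the Leray--Hirsch theorem.
\end{proof}

\section{Induced foliations}\label{sec:induced}

Throughout this section we fix
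\[
1\le k\le n+1,\qquad r=n+1-k,\qquad w=n+k=2k-1+r,\qquad N=w+1 .
\]
For $P=\sum_\lambda p_\lambda m_\lambda\in S_w$, the sum runs over partitions with at most $n$ non-zero entries. We use the same expression to evaluate $P$ on $n+1$ variables, putting $p_\lambda=0$ if $\lambda$ has $n+1$ non-zero entries. This differs from substituting the elementary symmetric polynomials $e_i$ of the $n+1$ variables for the $c_i$ by a multiple of $e_{n+1}$, because the two agree when one variable is zero.

\subsection{The construction}

Let $a\in\Z_{>0}^{r+1}$ and $b\in\Z^{r+1}$. The torus $T=(\C^*)^2$ acts on $W=(\C^k\setminus0)\times(\C^{r+1}\setminus0)$ by
\[
(s,u)\cdot(v,z_0,\dots,z_r)=\big(sv,\ (s^{b_0}u)^{a_0}z_0,\ \dots,\ (s^{b_r}u)^{a_r}z_r\big).
\]
The stabilizers are finite, so the orbits form a holomorphic foliation of $W$ of codimension $n$. It is invariant under the action of $G$ on $v$. If we normalize $v=\kappa e_1$ with $\kappa\in K$, the action of $G$ on $W/T$ becomes
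\[
g\cdot\big[\kappa e_1,\ z_j\big]=\big[e^{-H(g\kappa)}g\kappa e_1,\ e^{-a_jb_jH(g\kappa)}z_j\big].
\]
So $W/T$ is a parabolically induced weighted projective space, twisted by the cocycle \eqref{eq:cocycle}.

To avoid orbifolds we add a factor. Put
\[
\widetilde X=(E\setminus0)\times(\C^{r+1}\setminus0)\times(\C^N\setminus0),\qquad X_{a,b}=\widetilde X/T,
\]
where $(s,u)$ acts on $\C^N$ as the scalar $u$. This action is free and proper. Let $\cN$ be the bundle $\mathcal O(1)$ on $\PP^{N-1}$ and $\eta=c_1(\cN)$. Then $X_{a,b}$ is the complement of the zero section in
\[
F=\bigoplus_{j=0}^r(L^{b_j}\otimes\cN)^{a_j}\longrightarrow Y\times\PP^{N-1}.
\]

Flat local trivializations of $E$ give submersions from open subsets of $\widetilde X$ to $W$, which differ by elements of $\Gamma$. We pull back the orbit foliation of $W$ along them. The result descends to a transversely holomorphic foliation of codimension $n$ on $X_{a,b}$.

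The preimage of a local holomorphic slice to the orbits in $W$ is locally a section of $\widetilde X\to X_{a,b}$. Two such sections differ by a holomorphic function of the transverse coordinates. Hence $L$ and $\cN$ are foliated bundles on $X_{a,b}$, and $L$ is the pull-back of the foliated bundle on $Y$. The normal bundle fits into an exact sequence of foliated bundles
\begin{equation}\label{eq:euler}
0\longrightarrow\C^2\longrightarrow(E\otimes L)\oplus F\longrightarrow\nu\longrightarrow0 .
\end{equation}

Let $\xi=(\xi_1,\dots,\xi_{k-1})$, where $\xi_j=1-e^{2\pi\sqrt{-1}j/k}$. These numbers satisfy
\begin{equation}\label{eq:xi}
\prod_{j=1}^{k-1}(1+\xi_jx)=(1+x)^k-x^k,\qquad\text{so that}\qquad e_i(\xi)=\binom ki\quad(0\le i\le k-1).
\end{equation}

\begin{theorem}\label{thm:formula}
The class $\Psi=\Phi_k\cup\eta^r\in H^{2w-1}(X_{a,b};\C)$ is non-zero. For every $P\in S_w$ we have $\Delta(P)=\gamma_{a,b}(P)\,\Psi$, where $\gamma_{a,b}(P)$ is the coefficient of $t^{-1}$ in the expansion at $t=\infty$ of
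\[
\frac{P\big(\xi,\ a_0(t+b_0),\dots,a_r(t+b_r)\big)}{(t+b_0)\cdots(t+b_r)} .
\]
\end{theorem}

When the $b_j$ are distinct, summing the residues at $t=-b_i$ gives the formula of Theorem I.

\subsection{Proof of Theorem \ref{thm:formula}}

There are three steps. Let $R=\C[x,\eta,c_1(E),\dots,c_k(E)]$, and let $\rho_2=\prod_j(\eta+b_jx)$, a non-zero multiple of $c_{r+1}(F)$. We give $E$ its flat connection, and $L$ an adapted connection and a metric pulled back from $Y$.

\medskip
\noindent{\bf Step 1:} The map $\Delta\colon R_w\to H^{2w-1}(X_{a,b};\C)$ vanishes on all multiples of
\[
c_1(E),\dots,c_{k-1}(E),\qquad\rho_1,\qquad\rho_2,\qquad x^{2k}.
\]
For $c_i(E)$ with $i<k$, this follows from \eqref{eq:flat}, since $w-i>n$. For $\rho_1$ and $\rho_2$ it follows from Lemma \ref{lem:formal}(4), since $v$ and $z$ are nowhere vanishing foliated sections of $E\otimes L$ and $F$. Finally, $x^k(\nabla)=0$, because $Y$ has codimension $k-1$. Lemma \ref{lem:formal}(2) then gives $\Delta(x^{2k}Q)=[Tx^k]\cup[(x^kQ)(\nabla)]=0$.

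\medskip
\noindent{\bf Step 2:} We reduce $P$ to one monomial. Modulo $c_1(E),\dots,c_{k-1}(E)$ and $\rho_1$, the ring $R$ becomes $\C[x,\eta]$, with $c_k(E)=-x^k$. By \eqref{eq:xi}, the total Chern class of $(E\otimes L)\oplus F$ becomes
\[
\prod_{j=1}^{k-1}(1+\xi_jx)\cdot\prod_{j=0}^r\big(1+a_j(\eta+b_jx)\big).
\]
The product of these $n+1$ Chern roots is a multiple of $\rho_2$. By \eqref{eq:euler}, Lemma \ref{lem:formal}(3) and Step 1, the class $\Delta(P)$ of the normal bundle therefore equals $\Delta(f)$, where
\[
f(x,\eta)=P\big(\xi_1x,\dots,\xi_{k-1}x,\ a_0(\eta+b_0x),\dots,a_r(\eta+b_rx)\big).
\]
Divide $f$ by $\rho_2$, as polynomials in $\eta$. The remainder has the form $\sum_{j\le r}f_j\,x^{w-j}\eta^j$, and setting $x=1$ shows that $f_r=\gamma_{a,b}(P)$. The terms with $j<r$ are divisible by $x^{2k}$. By Step 1 and Lemma \ref{lem:formal}(2),
\[
\Delta(P)=\gamma_{a,b}(P)\,\Delta(x^{2k-1}\eta^r)=\gamma_{a,b}(P)\,\Phi_k\cup\eta^r .
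\]

\medskip
\noindent{\bf Step 3:} The class $\Psi$ is non-zero. By the Gysin sequence, the kernel of $H^*(Y\times\PP^{N-1})\to H^*(X_{a,b})$ is the ideal generated by $\rho_2$. In degrees below $2N$, the cohomology of $Y\times\PP^{N-1}$ is the polynomial ring $H^*(Y)[\eta]$. There $\rho_2$ is monic of degree $r+1$ in $\eta$, so it cannot divide the element $\Phi_k\eta^r$, which is non-zero by Proposition \ref{prop:nonzero}. \qed

\subsection{A second family}

We also allow $v$ to vanish. For $a=(a_1,\dots,a_r)\in\Z_{>0}^r$, let $X'_a$ be the complement of the zero section in
\[
F'=(E\otimes\cN)\oplus\cN^{a_1}\oplus\dots\oplus\cN^{a_r}\longrightarrow B\times\PP^{N-1}.
\]
We foliate it as before, replacing $W$ by $\C^{k+r}\setminus0$ and $T$ by $\C^*$, acting with weights $(1,\dots,1,a_1,\dots,a_r)$. The codimension is again $n$, and the tautological section gives an exact sequence $0\to\C\to F'\to\nu\to0$.

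For a symmetric polynomial $Q$ in $k$ variables, viewed as a polynomial in $e_1,\dots,e_k$, put
\[
\delta(Q)=\frac{\partial}{\partial e_k}\Big(\frac{Q}{e_k}\Big)\quad\text{evaluated at }e_i=\binom ki,\ 1\le i\le k .
\]

\begin{proposition}\label{prop:second}
On $X'_a$, the class $\Psi'=[Tc_k(E)]\cup\eta^n$ is non-zero, and for all $P\in S_w$,
\[
\Delta(P)=\delta\big(P(\,\cdot\,,a_1,\dots,a_r)\big)\,\Psi'.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:flat} and Lemma \ref{lem:formal}(4), in weight $w$ the map $\Delta$ vanishes on all multiples of $c_1(E),\dots,c_{k-1}(E)$, of $c_k(E)^2$, and of $c_{n+1}(F')$. Write $c=c_k(E)$. Modulo $c_1(E),\dots,c_{k-1}(E)$, the total Chern class of $E\otimes\cN$ is $(1+\eta)^k+c$. So $c_{n+1}(F')$ is a non-zero multiple of $(\eta^k+c)\eta^r$. Multiplying by $\eta^{k-1}$ and using \eqref{eq:flat}, we get
\[
\Delta(\eta^w)=-\Delta(c\,\eta^n)=-\Psi'.
\]
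Put $Q=P(\,\cdot\,,a_1,\dots,a_r)$. Let $Q_0$ and $Q_1$ be the values of $Q$ and $\partial Q/\partial e_k$ at $e_i=\binom ki$. Modulo the relations above, $P(F')$ equals $Q_0\eta^w+Q_1c\,\eta^n$. By Lemma \ref{lem:formal}(3), $\Delta(P)=(Q_1-Q_0)\Psi'=\delta(Q)\Psi'$.

The Euler class of $F'$ has degree $n+1$ in $\eta$, with a non-zero constant as leading coefficient. Hence $\Psi'\ne0$, as in Step 3.
\end{proof}

\begin{remark}
In both families, the flow that scales the fibre coordinates with their positive $\cN$-weights is tangent to the leaves and transverse to the unit sphere bundle. The foliations thus restrict to these sphere bundles, and all our classes are detected on closed manifolds.
\end{remark}

\section{Independence of the secondary classes}\label{sec:independence}

\subsection{The main results}

Good partitions were defined in the introduction by the conditions (a) and (b). For $k=1$, condition (a) is empty and every partition is good.

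\begin{theorem}\label{thm:good}
Let $1\le k\le n+1$. The classes $\Delta(m_\lambda)$, for the good partitions $\lambda$ of $n+k$, are linearly independent in $H^{2n+2k-1}(B\Gamma_n^{\C};\C)$.
\end{theorem}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The map $\chi$ is injective on $H^j(\WU_n)$ for all $n\ge1$ and $j\le(20n+15)/7$.
\item For every $\varepsilon>0$, the ratio $\dim(\ker\chi\cap H^j(\WU_n))/\dim H^j(\WU_n)$ tends to $0$ as $n\to\infty$, uniformly over odd $j$ with $2n<j\le(4-\varepsilon)n$.
\end{enumerate}
\end{theorem}

The proofs are given in the next two subsections.

\subsection{Proof of Theorem \ref{thm:good}}

We keep the notation of Section \ref{sec:induced}. Suppose that $P=\sum p_\lambda m_\lambda\in S_w$ and that $\Delta(P)$ vanishes on all the manifolds $X_{a,b}$ and $X'_a$. For sequences $\alpha$ and $\mu$ of non-negative integers, $\alpha\cup\mu$ denotes the partition formed by all their entries, and $|\mu|$ is the sum of the entries of $\mu$.

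\medskip
\noindent{\bf Step 1:} For every $\mu\in\Z_{\ge0}^r$ with $|\mu|\ge r$,
\begin{equation}\label{eq:relA}
\sum_\alpha p_{\alpha\cup\mu}\,m_\alpha(\xi)=0,
\end{equation}
where $\alpha$ runs over the partitions of $w-|\mu|$ with $k-1$ entries.

Indeed, $\gamma_{a,b}(P)$ is a polynomial in $(a,b)$. By Theorem \ref{thm:formula} it vanishes on a Zariski dense set, and hence identically. Put $\mu_0=0$. The coefficient of $a_0^{\mu_0}\cdots a_r^{\mu_r}$ in this polynomial is the left side of \eqref{eq:relA} times $D(b)$, where $D(b)$ is the coefficient of $t^{-1}$ at infinity in $\prod_{j=0}^r(t+b_j)^{\mu_j-1}$.

Let $h\ge1$ be the number of indices $j$ with $\mu_j=0$. Take $b_j=0$ for these indices and $b_j=1$ for the others. The product becomes $t^{-h}(1+t)^{|\mu|-r-1+h}$, and so
\[
D(b)=\binom{|\mu|-r+h-1}{h-1}\ne0 .
\]
This proves \eqref{eq:relA}.

\medskip
\noindent{\bf Step 2:} For every $\mu\in\Z_{\ge0}^r$,
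\begin{equation}\label{eq:relB}
\sum_\alpha p_{\alpha\cup\mu}\,\delta(m_\alpha)=0,
\end{equation}
where $\alpha$ runs over the partitions of $w-|\mu|$ with $k$ entries. This is the coefficient of $a^\mu$ in the polynomial $\delta(P(\,\cdot\,,a))$, which vanishes identically by Proposition \ref{prop:second}.

\medskip
\noindent{\bf Step 3:} Suppose now that $P$ is a non-zero combination of the $m_\lambda$ with $\lambda$ good. Among the $\lambda$ with $p_\lambda\ne0$, choose one for which $\sum_i\lambda_i^2$ is largest. We use the following elementary fact. Among the partitions with a given sum and a given number of entries, exactly one has entries differing pairwise by at most $1$, and all the others have a strictly larger sum of squares.

Assume first that $\lambda$ satisfies (a). Let $\alpha_0$ consist of the $k-1$ entries in question, and $\mu$ of the other $r$ entries. Then $|\mu|\ge w-(2k-1)=r$, so \eqref{eq:relA} applies. By the choice of $\lambda$, we have $p_{\alpha\cup\mu}=0$ for every $\alpha\ne\alpha_0$. Thus $p_\lambda m_{\alpha_0}(\xi)=0$. If $k=1$, then $m_{\alpha_0}=1$. Otherwise $\alpha_0$ has $s$ entries $q+1$ and $k-1-s$ entries $q$, for some $q$ and $s$. Then $m_{\alpha_0}=e_{k-1}^qe_s$, and by \eqref{eq:xi},
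\[
m_{\alpha_0}(\xi)=k^q\binom ks\ne0 .
\]
This contradicts $p_\lambda\ne0$.

Assume next that $\lambda$ satisfies (b). Let $\alpha_0$ consist of the $k$ entries in question, and $\mu$ of the other $n-k$ entries together with one zero. In the same way, \eqref{eq:relB} gives $p_\lambda\delta(m_{\alpha_0})=0$. Now $m_{\alpha_0}=e_k^qe_s$ with $q\ge2$ and $0\le s<k$, so
\[
\delta(m_{\alpha_0})=(q-1)\binom ks\ne0 .
\]
This is again a contradiction, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:count}
If $7k\le3n+11$, then $k\le n+1$ and every partition of $n+k$ with $n$ entries is good.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. Then $6k\le3n+9$, so $n\ge2k-3\ge k-1$. Suppose that $\lambda$ is not good, and list its entries in increasing order, $\lambda_1\le\dots\le\lambda_n$.

We have $\lambda_{k-1}\ge2$, since otherwise the first $k-1$ entries satisfy (a). The $k-1$ entries $\lambda_{k-1},\dots,\lambda_{2k-3}$ are thus all at least $2$. If their sum were at most $2k-1$, they would satisfy (a), so their sum is at least $2k$. If $n\ge2k-2$, then $\lambda_{2k-2}\ge4$, since otherwise $\lambda_{k-1},\dots,\lambda_{2k-2}$ satisfy (b). Therefore
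\[
n+k=|\lambda|\ge2k+4(n-2k+3).
\]
This says that $7k\ge3n+12$, contrary to the hypothesis.
\end{proof}

We prove (1). Since $(20n+15)/7\le4n+1$, Proposition \ref{prop:WU} describes all the groups involved.

Let $0\ne P\in S_w$ with $w\le n$. Some product $Z$ of complex projective spaces, of dimension $w$, has non-zero Chern number $P[Z]$ \cite[\S16]{MS}. So $P$ is non-zero for the foliation of $Z\times\C^{n-w}$ by points.

The remaining degrees are $j=2(n+k)-1$ with $k\ge1$. For these, $j\le(20n+15)/7$ is equivalent to $7k\le3n+11$. By Lemma \ref{lem:count}, the $m_\lambda$ with $\lambda$ good form a basis of $S_{n+k}$, and Theorem \ref{thm:good} applies.

We prove (2). Write $j=2w-1$ and $w=n+k$. Then $w\le2n$ and $n-k+1\ge\varepsilon w/4$. A partition of $w$ with at most $n-k+1$ non-zero entries has $k-1$ zeros among its $n$ entries, and so is good.

Let $p(w)$ be the number of all partitions of $w$. Subtracting $1$ from each non-zero entry shows that at most $p(w-\ell)$ of them have exactly $\ell$ non-zero entries. Hence all but at most $w\,p(\lfloor(1-\varepsilon/4)w\rfloor)$ partitions of $w$ are good partitions with $n$ entries. By the Hardy--Ramanujan estimate $\log p(w)\sim\pi\sqrt{2w/3}$, this number is $o(p(w))$. Since $\dim H^j(\WU_n)\le p(w)$ and $w>n$, Theorem \ref{thm:good} gives (2). \qed

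\appendix

\section{The cohomology of $\WU_n$ in degrees at most $4n+1$}\label{app:WU}

Here we prove Proposition \ref{prop:WU}. The complex $\Lambda(\tilde u_1,\dots,\tilde u_n)\otimes S\otimes S$ is the Koszul resolution of $S$ over $S\otimes S$. Hence
\[
H^*(\WU_n)=\Tor^S_*(S/I,S/I),
\]
and an element of $\Tor_i$ of weight $w$ has degree $2w-i$.

We have $\Tor_0=S/I$ and $\Tor_1=I/I^2$. The ideal $I^2$ starts in weight $2n+2$, so $(I/I^2)_w=S_w$ for $n<w\le2n+1$.

For $i\ge2$, the group $\Tor_i^S(S/I,S/I)$ embeds in $\Tor^S_{i-2}(I,I)$. The $m$-th term of a minimal free resolution of $I$ is generated in weights at least $n+1+m$. So $\Tor_i^S(S/I,S/I)$ lies in weights at least $2n+i$, and thus in degrees at least $4n+i\ge4n+2$.

Finally, let $P=c_{i_1}\cdots c_{i_s}\in I$ and consider
\[
u_P=\sum_{l=1}^s\bar v_{i_1}\cdots\bar v_{i_{l-1}}\,\tilde u_{i_l}\,v_{i_{l+1}}\cdots v_{i_s}.
\]
In the Koszul resolution, $du_P=P(v)-P(\bar v)$. So $u_P$ is a cocycle in $\WU_n$, and the connecting isomorphism $\Tor_1\cong I/I^2$ takes it to $P$. By Lemma \ref{lem:formal}(2), the characteristic map takes $u_P$ to $TP$, up to an exact form. \qed

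\end{document}
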